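\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EHA}{{\sf E\textup{-}HA}^{\omega}}
\newcommand{\EPA}{{\sf E\textup{-}PA}^{\omega}}
\newcommand{\BR}{{\sf BR}}
\newcommand{\DNS}{{\sf DNS}}
\newcommand{\SAT}{{\sf SAT}}
\newcommand{\ACst}{{\sf AC}^{\sf st}}
\newcommand{\HAC}{{\sf HAC}_{\sf int}}
\newcommand{\sT}{{\sf T}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sQ}{{\sf Q}}
\newcommand{\sS}{{\sf S}}
\newcommand{\fst}{\forall^{\sf st}}
\newcommand{\est}{\exists^{\sf st}}
\newcommand{\emptyseq}{\langle\,\rangle}
\newcommand{\fld}{\operatorname{fld}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\ngt}{\operatorname{neg}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\Proof}{\noindent{\bf Proof}. }
\newcommand{\QED}{\hfill $\Box$ \medskip}

\newtheorem{definition}{Definition}[section]
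\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title{The Herbrand Functional Interpretation \\ of the Double Negation Shift at All Finite Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Escard\'o and Oliva used bar recursion to witness the Herbrand functional interpretation of the double negation shift over the natural numbers. We witness it over every finite type, using Feferman's $\mu$ and Kleene's quantifier functionals, provably in an intuitionistic theory with no axiom of choice. Conversely, any witnesses define these functionals over G\"odel's system $\sT$. We also show that the type level of the quantifiers we use is optimal, and that bar recursion suffices exactly for the index types of level zero. As an application, full saturation gives classical nonstandard arithmetic precisely the strength of higher-order arithmetic. This answers a question of van den Berg, Briseid and Safarik.
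\end{abstract}

\section{Introduction}

Spector \cite{Spector} extended G\"odel's Dialectica interpretation from arithmetic to analysis by reducing classical countable choice to the double negation shift, and witnessing the latter by bar recursion. His method has since been adapted to the bounded functional interpretation \cite{EF}, to recursion over finite partial functions \cite{OP}, and to the Diller--Nahm interpretation \cite{Blot}.

The \emph{Herbrand functional interpretation} of van den Berg, Briseid and Safarik \cite{BBS12} applies to nonstandard arithmetic, where the double negation shift over an index type $I$ reads
\[
\DNS_I \quad \colon \quad \fst i^I \neg\neg A(i) \to \neg\neg \fst i^I A(i).
\]
Escard\'o and Oliva \cite{EO} witnessed $\DNS_\NN$ by a product of set-valued selection functions, which they defined from Spector's bar recursion. Their theorem was used in \cite{BBS17} to show that countable saturation has, classically, the strength of second-order arithmetic. The corresponding question for full saturation was left open there. It calls for index types other than $\NN$, and for these we know of no earlier witnesses. Continuous ones cannot be expected, since the shift over functions is known to conflict with continuity principles (cf.\ \cite{Mos}).

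In this paper we interpret $\DNS_I$ for every finite type $I$, and determine which functionals this takes. Our main result (Theorem \ref{thm-main}) is that an extension of $\EHA$ witnesses all the schemes $\DNS_I$ \emph{if and only if} it has terms for Feferman's $\mu$ and for Kleene's quantifiers $\exists^2, \exists^3, \ldots$ In particular, the witnesses cannot be computable beyond level zero, but no choice functional at higher types is needed. When the types involved have level at most $k$ we use only $\mu$ and $\exists^{k+3}$ (Theorem \ref{thm-upper}), and in the full type structure no functionals of level at most $k+2$ can replace them (Theorem \ref{thm-level}). For index types of level zero we recover the bar recursive theorem of \cite{EO}, with a verification that needs neither classical logic nor bar induction.

The construction treats the matrix of $A$ as an unknown propositional valuation. From a consistent well-ordered set of clauses we obtain a canonical valuation, and from this a new clause. Iterating transfinitely must lead to an inconsistent set, and the witnesses are read off a finite inconsistent subset.

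Finally, we show that the classical system $\sP$ of \cite{BBS17}, with full saturation and full choice for standard objects, is conservative over $\EPA$ with $\mu$ and the quantifiers. With saturation alone it already proves exactly the first-order theorems of higher-order arithmetic. This is the strength suggested in \cite{BBS17} by analogy with the work of Henson and Keisler \cite{HK}.

Several earlier results are close to ours. Nelson \cite{Nelson} eliminates standardisation syntactically, but works over {\sf ZFC}. Hrbacek and Katz \cite{HrK} prove conservation over {\sf ZF} for theories with transfer and restricted forms of standardisation. Normann and Sanders \cite{NS19} show that their special fan functional, which finds finite subcovers of Cantor space, is computable from $\exists^3$ by a transfinite construction, but not from any functional of type two. This is the prototype of the case $k=0$ of Theorems \ref{thm-upper} and \ref{thm-level}. Generating clauses until they become unsatisfiable is a familiar idea in automated deduction, e.g.\ \cite{Brown}.

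\subsection{Finite types, bar recursion and quantifiers}

Our base theory is extensional Heyting arithmetic in all finite types $\EHA$ \cite{Troelstra}, with terms from G\"odel's system $\sT$. Its classical version is $\EPA$. An \emph{extension} of $\EHA$ may add constants and axioms, and has induction and extensionality for its whole language.

Types are built from $\NN$ by $X \times Y$, $X \to Y$ and $X^*$. As in \cite{BBS12,BBS17}, \emph{finite sets are represented by finite sequences}, so that $\cup$ is concatenation. We put $\max \emptyset = 0$. Every type has a zero element ${\bf 0}$, and $s^+$ is the finite sequence $s$ followed by infinitely many zeros.

The \emph{level} of a type is given by ${\rm lev}(\NN) = 0$, ${\rm lev}(X^*) = {\rm lev}(X)$ and
\[
{\rm lev}(X \times Y) = \max({\rm lev} X, {\rm lev} Y), \qquad {\rm lev}(X \to Y) = \max({\rm lev} X + 1, {\rm lev} Y).
\]
The pure types are $\NN_0 = \NN$ and $\NN_{k+1} = \NN_k \to \NN$. By the usual codings in $\sT$, each type of level at most $k$ is a retract of $\NN_k$, and $\NN_k$ is a retract of each type of level at least $k$, provably in $\EHA$.

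Spector's bar recursion, with parameters $\omega, g, h$, is the scheme
\[
\BR(s) =
\begin{cases}
g(s) & \mbox{if } \omega(s^+) < |s| \\
h(s, \lambda x . \BR(s * x)) & \mbox{otherwise.}
\end{cases}
\]

\begin{definition}[Quantifier functionals]
Let $\sQ_k$ consist of two constants $\mu \colon \NN_2$ and $E_k \colon \NN_{k+2}$ with the axioms
\[
f(n) = 0 \to f(\mu f) = 0, \qquad\qquad E_k(F) = 0 \leftrightarrow \forall x^{\NN_k} (F x = 0).
\]
We write $\sQ$ for the union of the $\sQ_k$.
\end{definition}

Thus $E_k$ is a form of Kleene's $\exists^{k+2}$. It defines the quantifier over any type of level at most $k$.

\subsection{The Herbrand interpretation}

The language of \cite{BBS12} has a standardness predicate and quantifiers $\fst, \est$ over standard objects. Formulas without these are \emph{internal}. For a finite set $f$ of set-valued functions let $f[x] = \bigcup_{g \in f} g x$.

\begin{definition}[\cite{BBS12}]
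The interpretation of an internal formula is the formula itself. If $A^H = \est a \fst b\, A_H(a,b)$ and $C^H = \est c \fst d\, C_H(c,d)$ then\footnote{As in \cite{EO}, tuples of variables are treated as single variables. A tuple of finite sets is read as their Cartesian product, and a finite set of tuples is enlarged to the product of its projections when necessary. The other clauses of the interpretation will not be needed.}
\[
\begin{array}{lcl}
(A \to C)^H & \equiv & \est f, g \, \fst a, d \, (\forall b \in g[a][d] \, A_H(a,b) \to C_H(f[a], d)) \\[1mm]
(\fst x A)^H & \equiv & \est h \, \fst x, b \, A_H(h[x], b) \\[1mm]
(\est x A)^H & \equiv & \est s, a \, \fst t \, \exists x \in s \, \forall b \in t \, A_H(a,b).
\end{array}
\]
An extension $\sS$ of $\EHA$ \emph{witnesses} $A$ if $\sS \vdash \forall b\, A_H(t,b)$ for some closed term $t$. It witnesses a scheme if it witnesses every instance.
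\end{definition}

For an internal formula $B(i^I, a^X, b^R)$, possibly with further free variables, and for
\[
\varepsilon \colon I \to (X \to R^*) \to X^*, \qquad \varphi \colon (I \to X) \to I^*, \qquad q \colon (I \to X) \to R^*,
\]
consider the implication
\begin{equation} \label{goal}
\begin{array}{l}
\forall i \in N \, \forall p \in P \, \neg\neg \exists a \in \varepsilon_i(p) \, \forall b \in p(a) \, B(i,a,b) \\[1mm]
\qquad \to \; \neg\neg \exists \beta \in \alpha \, \forall i \in \varphi(\beta) \, \forall b \in q(\beta) \, B(i, \beta i, b).
\end{array}
\end{equation}
Throughout, the finite sets $N, P, \alpha$ are to be given by terms whose only free variables are $\varepsilon, \varphi, q$. The following is the calculation of \cite{EO}, with sets of functions removed as in \cite{OX}.

\begin{lemma} \label{lem-unfold}
Let $A(i)^H = \est a^X \fst b^R B(i,a,b)$. Then $\sS$ witnesses the instance of $\DNS_I$ for $A$ if and only if $\sS$ proves (\ref{goal}) for some terms $N, P, \alpha$.
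\end{lemma}
\Proof Unfolding the definition, a witness computes from $\delta, \tilde\varphi, \tilde q$ finite sets $N, \tilde P, \tilde\alpha$ such that
\[
\begin{array}{l}
\forall i \in N \, \forall \tilde p \in \tilde P \, \neg \forall a \in \delta[i][\tilde p] \, \neg \forall b \in \tilde p[a] \, B(i,a,b) \\[1mm]
\qquad \to \; \neg \forall h \in \tilde\alpha \, \neg \forall i \in \tilde\varphi[h] \, \forall b \in \tilde q[h] \, B(i, h[i], b).
\end{array}
\]
Here $\neg\forall\neg$ is intuitionistically equivalent to $\neg\neg\exists$. Given terms for (\ref{goal}), apply them to $\varepsilon_i(p) = \delta[i][\{p\}]$, $\varphi(\beta) = \tilde\varphi[\{\beta\}]$ and $q(\beta) = \tilde q[\{\beta\}]$, and replace the elements of $P$ and $\alpha$ by their singletons.

Conversely, write $\bar f = \lambda x . f[x]$. Apply a witness to $\delta = \{\lambda i . \{\lambda f . \varepsilon_i(\bar f)\}\}$, $\tilde\varphi = \{\lambda h . \varphi(\bar h)\}$ and $\tilde q = \{\lambda h . q(\bar h)\}$, and replace each element $f$ of $\tilde P$ and $\tilde\alpha$ by $\bar f$. \QED

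\section{Index Types of Level Zero}

We begin with the case treated in \cite{EO}. The recursion below is theirs, except that it also records the functions $p$ passed to $\varepsilon$. The length of this record allows us to verify it by ordinary induction.

\begin{proposition} \label{prop-zero}
If $I$ has level zero, and $X, R$ are any types, there are terms $N, P, \alpha$ such that $\EHA + \BR$ proves (\ref{goal}) for every $B$.
\end{proposition}
\Proof As $I$ is definably isomorphic to $\NN$, assume $I = \NN$. Let $\omega(\beta) = \max \varphi(\beta)$ and define by bar recursion
\[
(\alpha_s, K_s) =
\begin{cases}
(\{s^+\}, \emptyset) & \mbox{if } \omega(s^+) < |s| \\
(\bigcup_{a \in \chi_s} \alpha_{s*a}, \; \{(|s|, p_s)\} \cup \bigcup_{a \in \chi_s} K_{s*a}) & \mbox{otherwise,}
\end{cases}
\]
where $p_s(a) = \bigcup_{\beta \in \alpha_{s*a}} q(\beta)$ and $\chi_s = \varepsilon_{|s|}(p_s)$. We claim that if
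\[
\forall (i,p) \in K_s \, \neg\neg \exists a \in \varepsilon_i(p) \, \forall b \in p(a) \, B(i,a,b)
\]
then, under a double negation, some $\beta \in \alpha_s$ extends $s$ and satisfies
\[
\forall i \in \varphi(\beta) \, (i \geq |s| \to \forall b \in q(\beta) \, B(i, \beta i, b)).
\]
The proof is by induction on the length of $K_s$, for all $s$ simultaneously. If $\omega(s^+) < |s|$ take $\beta = s^+$. Otherwise, as the goal is a negation, we may assume that we have $a \in \chi_s$ with $\forall b \in p_s(a) B(|s|, a, b)$. The sequence $K_{s*a}$ is part of $K_s$ and is shorter, so we may also assume that we have $\beta \in \alpha_{s*a}$ as in the claim for $s*a$. This $\beta$ works for $s$, because $\beta(|s|) = a$ and $q(\beta) \subseteq p_s(a)$.

Now take $\alpha = \alpha_{\emptyseq}$, and let $N$ and $P$ be the projections of $K_{\emptyseq}$. \QED

\section{Well-Orderings and Clauses} \label{sec-wo}

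In this section and the next we fix types $I, X, R$ of level at most $k$. Until Theorem \ref{thm-upper} we reason in $\EPA + \sQ_{k+1}$. Call a formula \emph{admissible} if its quantifiers and equations are at types of level at most $k+1$. There is no restriction on its free variables or on the terms occurring in it.

\begin{lemma} \label{lem-def}
Let $\theta$ be admissible.
\begin{itemize}
\item[$(i)$] There is a term $\chi_\theta$ equal to $0$ if $\theta$ holds and to $1$ otherwise.
\item[$(ii)$] If $x$ has level at most $k+1$, there is a term $t$ in the remaining free variables of $\theta$ such that $\exists! x \, \theta(x) \to \theta(t)$.
\end{itemize}
\end{lemma}
\Proof For a type of level at most $k+1$, let $\iota$ be its embedding into $\NN_{k+1}$ and $\rho$ the retraction. An equation $x = y$ is equivalent to $\forall v^{\NN_k} (\iota x v = \iota y v)$. Hence $(i)$ follows by induction on $\theta$, using $E_{k+1}$ for the quantifiers. For $(ii)$ take
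\[
t = \rho(\lambda v . \mu(\lambda n . \chi_{\exists x (\theta(x) \wedge \iota x v = n)})).
\]
If $x$ is the unique solution then the argument of $\rho$ is $\iota x$. \QED

Sets of objects of level at most $k$, and relations between them, are represented by $\{0,1\}$-valued functions, with $u \in V$ meaning $V u = 0$. Admissible formulas can quantify over these. Lemma \ref{lem-def} gives comprehension for admissible formulas, and hence induction for them along any well-ordering. We can also define a subset of a well-ordered set by an admissible recursion, as the union of the unique solutions on initial segments. All the definitions below are admissible, and so are given by terms.

Let $U = I \times X \times R$ be the type of \emph{atoms} and $C = U^* \times U^*$ the type of \emph{clauses}. Both have level at most $k$. By a \emph{well-ordering} we now mean a reflexive well-ordering $W$ of some set $\fld(W)$ of clauses. We write $W \res c$ for its restriction to the elements strictly below $c$.

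The next lemma is the choice-free core of Zermelo's proof of the well-ordering theorem (cf.\ \cite{Kanamori}).

\begin{lemma} \label{lem-zermelo}
Let $F$ map binary relations on $C$ to $C$. There is a unique well-ordering $W$ such that $c = F(W \res c)$ for all $c \in \fld(W)$, and $F(W) \in \fld(W)$.
\end{lemma}
\Proof Call a well-ordering with the first property a \emph{chain}. Given two chains, the union $W_0$ of their common ordered initial segments is again such a segment. If it were proper in both, the next element would be $F(W_0)$ in both, giving a larger common segment. So one chain is an initial segment of the other.

It follows that the union $W$ of all chains is a chain. If $F(W) \notin \fld(W)$, we could append $F(W)$ and get a longer chain. Any other chain has the form $W \res c$, and its field does not contain $F(W \res c) = c$. \QED

\begin{definition}
A \emph{valuation} is a set $V$ of atoms. It \emph{satisfies} the clause $c = (c^+, c^-)$ if $u \in V$ for some $u \in c^+$, or $u \notin V$ for some $u \in c^-$. A set of clauses is \emph{consistent} if each of its finite subsets is satisfied by some valuation. A well-ordering is \emph{good} if its field is consistent.
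\end{definition}

An atom \emph{occurs} in a well-ordering $W$ if it is an entry of $c^+ * c^-$ for some $c \in \fld(W)$. We well-order the occurring atoms, first by the least such $c$ and then by their first position in $c^+ * c^-$. The ``least'' atom with some property always refers to this order.

\begin{lemma} \label{lem-valuation}
There is a term $V_W$ such that, whenever $W$ is good, $V_W$ satisfies every clause in $\fld(W)$ and contains every atom not occurring in $W$.
\end{lemma}
\Proof This is Lindenbaum's construction. Put all non-occurring atoms into $V$. For an occurring atom $u$, let $l_u$ be the clause $(\{u\}, \emptyset)$ if $u \in V$, and $(\emptyset, \{u\})$ if not. Let $\Gamma_u = \fld(W) \cup \{l_v : v < u\}$, and define $V$ on the occurring atoms by the recursion
\[
u \in V \quad \leftrightarrow \quad \Gamma_u \cup \{(\{u\}, \emptyset)\} \mbox{ is consistent}.
\]
We show by induction that $\Gamma_u \cup \{l_u\}$ is consistent. A finite subset of $\Gamma_u$ lies in $\fld(W)$ or in some $\Gamma_v \cup \{l_v\}$ with $v < u$, so $\Gamma_u$ is consistent. If $u \in V$ the claim holds by definition. Otherwise there is a finite $\Delta \subseteq \Gamma_u$ such that no valuation satisfying $\Delta$ contains $u$. For any finite $\Delta' \subseteq \Gamma_u$, a valuation satisfying $\Delta \cup \Delta'$ then satisfies $\Delta' \cup \{l_u\}$.

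Consequently, each $c \in \fld(W)$ can be satisfied together with the clauses $l_u$ for the atoms $u$ of $c$. A valuation doing so agrees with $V$ on those atoms. Hence $V$ satisfies $c$, and we take $V_W = V$. \QED

\section{Witnesses at All Finite Types}

Fix $\varepsilon, \varphi, q$ as in (\ref{goal}). For $p \colon X \to R$ let $\hat p(a) = \{p(a)\}$. To each pair $(i,p)$, and to each $\beta \colon I \to X$, we associate a clause:
\[
\begin{array}{lcl}
\pos(i,p) & = & (\{(i, a, p(a)) : a \in \varepsilon_i(\hat p)\}, \; \emptyset) \\[1mm]
\ngt(\beta) & = & (\emptyset, \; \{(i, \beta i, b) : i \in \varphi(\beta), \, b \in q(\beta)\}).
\end{array}
\]
Reading $B$ as a valuation, $\pos(i,p)$ is an instance of the premise of (\ref{goal}), while $\ngt(\beta)$ says that $\beta$ does not witness the conclusion. We look for finitely many such clauses that cannot be satisfied together.

The main step is to produce a new clause without making choices. It works because $V_W$ is false only on a well-ordered set of atoms.

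\begin{lemma} \label{lem-step}
There are terms $\beta_W, i_W, p_W$ and $F(W)$ such that
\begin{itemize}
\item[$(i)$] for every $W$, the clause $F(W)$ is either $\ngt(\beta_W)$ or $\pos(i_W, p_W)$, and
\item[$(ii)$] if $W$ is good then $F(W) \notin \fld(W)$.
\end{itemize}
\end{lemma}
\Proof Any value not specified below is ${\bf 0}$. If $W$ is not a good well-ordering, let $F(W) = \ngt(\beta_W)$. Suppose then that $W$ is good, and let $V = V_W$.

Call $(i,a)$ \emph{safe} if $(i,a,b) \in V$ for all $b$. For each $i$, consider the occurring atoms $(i,a,b)$ for which $(i,a)$ is safe. If there are any, let $\beta_W(i)$ be the second component of the least one.

\emph{Case 1: $(i, \beta_W i)$ is safe for every $i$.} Let $F(W) = \ngt(\beta_W)$. All atoms of this clause lie in $V$, so $V$ does not satisfy it. By Lemma \ref{lem-valuation} it is not in $\fld(W)$.

\emph{Case 2: some atom of the form $(i, \beta_W i, b)$ is not in $V$.} All atoms outside $V$ occur in $W$, so there is a least such atom. Let $i_W$ be its first component. Since $(i_W, \beta_W i_W)$ is not safe, the definition of $\beta_W$ shows that
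\begin{equation} \label{unsafe}
\mbox{if $(i_W, a, b)$ occurs in $W$ then $(i_W, a)$ is not safe.}
\end{equation}
For each $a$ such that $(i_W, a)$ is not safe, let $p_W(a)$ be the third component of the least atom $(i_W, a, b) \notin V$. Let $F(W) = \pos(i_W, p_W)$.

Suppose $F(W) \in \fld(W)$. Then each atom $(i_W, a, p_W(a))$ of $F(W)$ occurs in $W$. By (\ref{unsafe}) and the definition of $p_W$, none of them is in $V$. So $V$ does not satisfy $F(W)$, contradicting Lemma \ref{lem-valuation}. \QED

\begin{lemma} \label{lem-unsat}
There are terms $K \colon (I \times (X \to R))^*$ and $\alpha \colon (I \to X)^*$ in $\varepsilon, \varphi, q$ such that no valuation satisfies all the clauses in
\[
\Delta = \{\pos(i,p) : (i,p) \in K\} \cup \{\ngt(\beta) : \beta \in \alpha\}.
\]
\end{lemma}
\Proof Apply Lemma \ref{lem-zermelo} to the $F$ of Lemma \ref{lem-step}. The resulting $W$ has $F(W) \in \fld(W)$, so it is not good. Well-order the finite sequences from $\fld(W)$ by length and then lexicographically, and let $s$ be the least one that no valuation satisfies. By Lemma \ref{lem-def}, $W$ and $s$ are given by terms. Put
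\[
K = \{(i_{W \res c}, p_{W \res c}) : c \in s\}, \qquad \alpha = \{\beta_{W \res c} : c \in s\}.
\]
Each $c \in s$ equals $F(W \res c)$, and so belongs to $\Delta$ by Lemma \ref{lem-step}$(i)$. \QED

\begin{theorem} \label{thm-upper}
Let $I, X, R$ have level at most $k$. With $K$ and $\alpha$ as above, define
\[
N = \{i : (i,p) \in K\}, \qquad P = \{\hat p : (i,p) \in K\}.
\]
Then $\EHA + \sQ_{k+1}$ proves (\ref{goal}) for every internal formula $B$.
\end{theorem}
\Proof Whether $V \colon U \to \NN$ satisfies a finite set of clauses is decided by a term of $\sT$. So Lemma \ref{lem-unsat} is a universal statement with a decidable matrix. The axioms of $\sQ_{k+1}$ are negative formulas, so by the negative translation this statement is provable in $\EHA + \sQ_{k+1}$. We now reason in that theory.

Equality on $U$ has a characteristic function, so we can change the value of a valuation at one atom. By induction on the length of $L \colon U^*$ we get
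\[
\neg\neg \exists V \, \forall u \in L \, (u \in V \leftrightarrow B(u)),
\]
using $\neg\neg(B(u) \vee \neg B(u))$ in the induction step.

Assume the premise of (\ref{goal}), and assume that no $\beta \in \alpha$ satisfies $\forall i \in \varphi(\beta) \forall b \in q(\beta) B(i, \beta i, b)$. We have to derive a contradiction, so we may take a $V$ that agrees with $B$ on all atoms of $\Delta$. By the first assumption $V$ cannot fail to satisfy $\pos(i,p)$ for $(i,p) \in K$. By the second it cannot fail to satisfy $\ngt(\beta)$ for $\beta \in \alpha$. Satisfaction being decidable, $V$ satisfies $\Delta$. This contradicts Lemma \ref{lem-unsat}. \QED

\section{Optimality}

All our lower bounds come from one instance of $\DNS_I$, that for
\[
D(i) \; \equiv \; \est n^\NN \fst r^\NN (i \in z(r) \to i \in z(n)),
\]
where $z \colon \NN \to I^*$ is a free variable. Here $X = R = \NN^*$, and the matrix is
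\begin{equation} \label{drinker}
B(i,a,b) \; \equiv \; \exists n \in a \, \forall r \in b \, (i \in z(r) \to i \in z(n)).
\end{equation}
Let $Y$ be the type $I \to \NN^*$.

\begin{lemma} \label{lem-omega}
From terms satisfying (\ref{goal}) for the formula (\ref{drinker}) one can define in $\sT$ a functional $\Omega$ such that, for all $j \colon Y \to I$, $m \colon Y \to \NN$ and $z$,
\begin{equation} \label{omega}
\neg\neg \exists \beta \in \Omega(j,m) \, \big( j\beta \in z(m\beta) \to \exists n \in \beta(j\beta) \; j\beta \in z(n) \big).
\end{equation}
In particular, if $w \colon \NN \to I$ is injective then
\begin{equation} \label{omega-inj}
\exists \beta \in \Omega(w \circ m, m) \;\; m\beta \in \beta(w(m\beta)).
\end{equation}
\end{lemma}
\Proof Let $\varepsilon_i(p) = \{a_0, a_1\}$, where $a_0 = \{0\}$ and $a_1 = a_0 \cup \bigcup p(a_0)$. If $i \in z(r)$ for some $r \in a_1$, then $B(i, a_1, b)$ holds for all $b$. If there is no such $r$, then $B(i, a_0, b)$ holds for all $b \in p(a_0)$. This case distinction is available under a double negation, so the premise of (\ref{goal}) holds.

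Let $\Omega(j,m)$ be the value of $\alpha$ at this $\varepsilon$, at $\varphi(\beta) = \{j\beta\}$ and at $q(\beta) = \{\{m\beta\}\}$. The conclusion of (\ref{goal}) gives (\ref{omega}). Taking $z(r) = \{w r\}$ gives the double negation of (\ref{omega-inj}), which is a decidable statement. \QED

Let $e_r \colon \NN \to \NN$ be $1$ at $r$ and $0$ elsewhere. The next lemma tests a universal statement at a single point. The idea goes back to the tricks of Grilliot \cite{Grilliot} and Ishihara \cite{Ishihara}.

\begin{lemma} \label{lem-mu}
There are closed terms $m_0$ and $M$ of $\sT$ such that $\EHA$ proves, for all $\gamma \colon \NN_1 \to \NN^*$: if $m_0\gamma \in \gamma(e_{m_0\gamma})$ then $M\gamma$ satisfies the axiom for $\mu$.
\end{lemma}
\Proof For a quantifier-free property $\theta(n)$, let $e_\theta(n)$ be $1$ if $n$ is the least number satisfying $\theta$, and $0$ otherwise. This is definable in $\sT$, and $e_\theta = e_r$ if $r$ is that least number.

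Call $r$ a \emph{failure} if $r \notin \gamma(e_r)$. Let $g = e_\theta$, where $\theta(n)$ says that $n+1$ is a failure. Let $m_0\gamma$ be the least failure $r \leq 1 + \max \gamma(g)$, or $0$ if there is none.

Suppose there is a failure, and let $r$ be the least. If $r = n+1$ then $g = e_n$, so $n \in \gamma(g)$ by extensionality. Thus $r \leq 1 + \max\gamma(g)$, which also holds if $r = 0$. Hence $m_0\gamma = r$ is a failure.

Under the hypothesis of the lemma we therefore have $r \in \gamma(e_r)$ for all $r$. So the least zero of a function $f$, if there is one, is at most $\max \gamma(e_{f(n) = 0})$. Let $M \gamma f$ search for a zero up to this bound. \QED

The second half of the following proof uses extensionality in the manner of Diaconescu's theorem \cite{Diaconescu}.

\begin{lemma} \label{lem-converse}
Let $I$ have level $k \geq 1$. If $\sS$ witnesses the instance of $\DNS_I$ for $D$, then $\sS$ has closed terms provably satisfying the axioms of $\sQ_{k-1}$.
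\end{lemma}
\Proof We have $\Omega$ by Lemmas \ref{lem-unfold} and \ref{lem-omega}. Let $\iota$ embed $\NN_1$ into $I$, and put $w(r) = \iota(e_r)$ and $m\beta = m_0(\beta \circ \iota)$. A bounded search gives a closed term $\beta$ as in (\ref{omega-inj}). By Lemma \ref{lem-mu}, $M(\beta \circ \iota)$ satisfies the axiom for $\mu$.

Next let $\iota$ embed $\NN_k$ into $I$. Given $F \colon \NN_k$, put
\[
w(r) = \iota(\lambda x . \, r \cdot F x), \qquad m\beta = 1 + \max \beta(w 0).
\]
Let $E(F)$ be $1$ if the decidable statement (\ref{omega-inj}) holds, and $0$ otherwise. If $F$ is identically zero then $w$ is constant. Then $\beta(w(m\beta)) = \beta(w0)$ does not contain $m\beta$, for any $\beta$, and so $E(F) = 0$. If $F x \neq 0$ for some $x$ then $w$ is injective, and so $E(F) = 1$. Since $Fx = 0$ is decidable, $E$ satisfies the axiom for $E_{k-1}$. \QED

\begin{theorem} \label{thm-main}
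Let $\sS$ be an extension of $\EHA$.
\begin{itemize}
\item[$(i)$] $\sS$ witnesses $\DNS_I$ for all finite types $I$ if and only if $\sS$ has closed terms provably satisfying the axioms of $\sQ$.
\item[$(ii)$] If $\sS$ is consistent and contains $\BR$, then $\sS$ witnesses $\DNS_I$ if and only if $I$ has level zero.
\end{itemize}
\end{theorem}
\Proof Part $(i)$ follows from Lemma \ref{lem-unfold}, Theorem \ref{thm-upper} and Lemma \ref{lem-converse}. For $(ii)$, by Proposition \ref{prop-zero} and Lemma \ref{lem-converse} it remains to recall why $\mu$ is inconsistent with $\BR$. Take $\omega = \mu$ and $h(s,f) = 1 + f(1)$. If $s$ consists of $n$ ones then $\mu(s^+) \geq n$. By induction $\BR(\emptyseq) = n + \BR(s) \geq n$ for every $n$, which is absurd. \QED

We now show that $E_{k+1}$, which has level $k+3$, cannot be replaced in Theorem \ref{thm-upper} by anything of lower level. The proof uses a transfinite form of the dialogue analysis of $\sT$ (cf.\ \cite{Escardo}), followed by an injectivity argument like those of Normann and Sanders \cite{NS22}. It is carried out in {\sf ZFC}.

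\begin{theorem} \label{thm-level}
Let $I$ have level $k \geq 0$. Extend $\sT$ by constants for arbitrary objects of level at most $k+2$ in the full set-theoretic type structure. Then no terms $N, P, \alpha$ make (\ref{goal}) valid in this structure for the formula (\ref{drinker}).
\end{theorem}
\Proof Let $\kappa$ be the cardinality of $I$. It is infinite and bounds the cardinality of every type of level at most $k$. Let $J = Y \to I$, and note that $Y$ has level $k+1$.

A \emph{plan} is an ordinal $\ell$ of cardinality at most $\kappa$ together with a map $\pi \colon I^{<\ell} \to Y$. The \emph{run} of $j \in J$ is the sequence $\rho \in I^\ell$ defined by $\rho_\xi = j(\pi(\rho \res \xi))$, and the values $\pi(\rho \res \xi)$ are its \emph{queries}. A function $f$ with domain $J$ is \emph{determined} if, for some plan, $f(j)$ depends only on the run of $j$. We have:
\begin{itemize}
\item[$(a)$] any function of at most $\kappa$ determined functions is determined, by concatenating their plans;
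\item[$(b)$] if $f \colon J \to Y$ is determined then so is $j \mapsto j(f(j))$, by appending one query.
\end{itemize}

Define when $f \colon J \to Z$ is \emph{tame} by induction on the type $Z$. For $\NN$ it means determined. For a product, both components are to be tame. For a sequence type, $j \mapsto |f(j)|$ and each $j \mapsto f(j)^+(n)$ are to be tame. For a function type, $j \mapsto f(j)(x(j))$ is to be tame whenever $x$ is. We claim that
\begin{itemize}
\item[$(c)$] at levels at most $k+2$, determined functions are tame;
\item[$(d)$] at levels at most $k+1$, tame functions are determined.
\end{itemize}
These are proved by simultaneous induction on $Z$. Products and sequences are handled by $(a)$. Let $Z = Z_0 \to Z_1$. In $(c)$ the type $Z_0$ has level at most $k+1$. So a tame $x$ is determined, whence $j \mapsto f(j)(x(j))$ is determined and therefore tame. In $(d)$ the type $Z_0$ has level at most $k$. Each constant $x \in Z_0$ is tame, so $j \mapsto f(j)(x)$ is tame and therefore determined. There are at most $\kappa$ such $x$, so $f$ is determined by $(a)$.

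We also need definition by countably many cases:
\begin{itemize}
\item[$(e)$] if $n \colon J \to \NN$ and $f_0, f_1, \ldots \colon J \to Z$ are tame, so is $j \mapsto f_{n(j)}(j)$.
\end{itemize}
For $Z = \NN$ this is an instance of $(a)$. For other types it follows by induction, since selecting a case commutes with projections, lengths, entries and application.

By induction on terms, substituting tame functions for the free variables of a term gives a tame function. Indeed, abstraction, application, pairing, projections, zero elements and the sequence constructors are covered by the definition of tameness. Successor and the new constants are covered by $(c)$. For a recursor, each fixed finite number of unfoldings is tame, and we apply $(e)$ to the numerical argument, or to the length of the sequence argument. Moreover, $j \mapsto j$ is tame, by $(d)$, $(b)$ and $(c)$.

Suppose now that $N, P, \alpha$ exist. Let $\Omega$ be as in Lemma \ref{lem-omega}, and put
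\[
m_j(\beta) = 1 + \max \beta(j\beta), \qquad t(j) = \Omega(j, m_j).
\]
Then $t \colon J \to Y^*$ is tame, and so determined by $(d)$. Appending countably many queries to a plan for $t$, we get a plan $(\ell, \pi)$ such that, for every $j$, all elements of $t(j)$ are queries of the run of $j$.

Fix an injection $\nu \colon \ell \to I$. Define $\rho \in I^\ell$ recursively by $\rho_\xi = \nu(\eta)$, where $\eta \leq \xi$ is least with $\pi(\rho \res \eta) = \pi(\rho \res \xi)$. The assignment $\pi(\rho \res \xi) \mapsto \rho_\xi$ is well defined and injective. Extend it to some $j \in J$. The run of $j$ is $\rho$, so $j$ is injective on $t(j)$. Finally, let
\[
z(r) = \{ j\beta : \beta \in t(j), \; m_j\beta = r \}.
\]
For $\beta \in t(j)$ we have $j\beta \in z(n)$ exactly when $n = m_j\beta$. So (\ref{omega}) gives a $\beta$ with $m_j\beta \in \beta(j\beta)$, contradicting the definition of $m_j$. \QED

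\section{Application: The Strength of Full Saturation}

The system $\sP$ of \cite{BBS12,BBS17} extends $\EPA$ to the language with standardness. Its axioms say that closed terms are standard, that standardness respects equality and application, and that induction over standard numbers holds for all formulas. It also has, for internal $\theta$, the schemes
\[
\begin{array}{lcl}
{\sf I} & \colon & \fst s \, \exists y \, \forall x \in s \, \theta(x,y) \to \exists y \, \fst x \, \theta(x,y) \\[1mm]
\HAC & \colon & \fst x \, \est y \, \theta(x,y) \to \est G \, \fst x \, \exists y \in G x \, \theta(x,y).
\end{array}
\]
In $\sP$ the elements of a standard finite set are standard. We use two results from \cite[Section 7]{BBS12}, see also \cite{BBS17}.
\begin{itemize}
\item \emph{Normal form.} Every formula is equivalent in $\sP$ to one of the form $\fst x \est y \, \theta$ with $\theta$ internal. Applying this to its negation, it is also equivalent to one of the form $\est v \fst b \, \theta$.
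\item \emph{Term extraction.} If $\sP \vdash \fst x \est y \, \theta$ with $\theta$ internal, then $\EPA \vdash \forall x \exists y \in t x \, \theta$ for some closed term $t$ of $\sT$.
\end{itemize}
Standard choice and full saturation are the following schemes, for all types and all formulas $\Phi$, with arbitrary parameters:
\[
\begin{array}{lcl}
\ACst & \colon & \fst i \, \est y \, \Phi(i,y) \to \est f \, \fst i \, \Phi(i, f i) \\[1mm]
\SAT & \colon & \fst i \, \exists y \, \Phi(i,y) \to \exists f \, \fst i \, \Phi(i, f i).
\end{array}
\]

\begin{theorem} \label{thm-cons}
If $\sP + \ACst + \SAT \vdash \fst x \est y \, \theta$, with $\theta$ internal, then $\EPA + \sQ \vdash \forall x \exists y \in t x \, \theta$ for some closed term $t$. In particular, every internal theorem of $\sP + \ACst + \SAT$ is provable in $\EPA + \sQ$.
\end{theorem}
\Proof Let $Q_{k+1}(\mu, E)$ be the internal formula stating the axioms of $\sQ_{k+1}$ for variables $\mu$ and $E$. We show that $\sP$ proves any given instance of $\ACst$ or $\SAT$ from the assumption that $\mu, E$ are standard and satisfy $Q_{k+1}(\mu,E)$, for all large $k$. This suffices, since then $\sP$ proves $\fst \mu, E, x \, \est y \, (Q_{k+1}(\mu,E) \to \theta)$ for some $k$, and term extraction applies.

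For $\ACst$, put $\Phi$ in the form $\est v \fst b \, B$ and write $a = (y,v)$. We assume $\fst i \est a \fst b \, B(i,a,b)$, and need a standard $\beta$ with $\fst i, b \, B(i, \beta i, b)$. By $\HAC$ there is a standard $\varepsilon$ such that
\[
\fst i, p \, \exists a \in \varepsilon_i(p) \, \forall b \in p(a) \, B(i,a,b).
\]
If there is no $\beta$ as required, $\HAC$ also gives standard $\varphi$ and $q$ such that
\[
\fst \beta \, \exists i \in \varphi(\beta) \, \exists b \in q(\beta) \, \neg B(i, \beta i, b).
\]
The sets $N, P, \alpha$ of Theorem \ref{thm-upper} are terms of $\sT$ in $\mu, E, \varepsilon, \varphi, q$. So they are standard, and so are their elements. Hence the premise of (\ref{goal}) holds and its conclusion fails, a contradiction.

For $\SAT$ we argue as in the countable case \cite{BBS17}. Assume $\fst i \exists y \est v \fst b \, B$. By what we have just shown, there is a standard $g$ with $\fst i \exists y \fst b \, B(i,y,g i,b)$. Let $s$ be a standard finite set of pairs $(i,b)$. For each $i$ appearing in $s$, a single $y$ works for all $b$ paired with $i$ in $s$. Since $E$ decides equality of indices, these finitely many values can be collected by internal induction into a function $f$ with $\forall (i,b) \in s \, B(i, f i, g i, b)$. Now ${\sf I}$ gives an $f$ that works for all standard $(i,b)$, so that $\fst i \, \Phi(i, f i)$. \QED

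By \emph{higher-order arithmetic} we mean the classical theory with sorts for numbers, sets of numbers, sets of sets of numbers, and so on, with extensionality, full comprehension and full induction, and without choice.

\begin{theorem}
$\sP + \SAT$ interprets higher-order arithmetic. The theories $\sP + \SAT$, $\sP + \ACst + \SAT$ and higher-order arithmetic prove the same sentences of first-order arithmetic.
\end{theorem}
\Proof Coding functions by their graphs interprets $\EPA + \sQ$ in higher-order arithmetic and preserves first-order sentences. So the upper bound follows from Theorem \ref{thm-cons}. For the lower bound we work in $\sP + \SAT$.

First, $\HAC$ extends to all formulas. Indeed, if $\fst i \est y \, \Phi(i,y)$ then $\SAT$ gives an $f$ such that $f i$ is standard and $\Phi(i, f i)$ holds for all standard $i$. It remains to apply $\HAC$ to $\fst i \est y \, (y = f i)$.

Apply this extended scheme, at any type, to the classically valid formula
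\[
\fst F \, \est x \, \fst y \, (F y \neq 0 \to F x \neq 0).
\]
If $G$ is the resulting functional, then $E'(F) = \sum_{x \in G F} F x$ is standard, and $E'(F) = 0 \leftrightarrow \fst x (F x = 0)$ for standard $F$. Call a formula \emph{relativised} if it is built from numerical equations by connectives and standard quantifiers. By induction, each relativised formula is equivalent, for standard values of its variables, to an equation $t = 0$, where $t$ is a term in those variables and finitely many functionals $E'$.

Let $S_0$ be the standard numbers and let $\approx_0$ be equality. Let $S_{n+1}$ consist of the standard $F \colon \NN_{n+1}$ such that $F x = 0 \leftrightarrow F y = 0$ whenever $x \approx_n y$ in $S_n$. Let $F \approx_{n+1} F'$ mean that $F$ and $F'$ have the same zeros in $S_n$. Interpret the $n$-th sort as $S_n$, equality as $\approx_n$, and $x \in F$ as $F x = 0$. The equality and extensionality axioms hold by construction, and induction is an axiom of $\sP$. A translated formula is relativised and respects the $\approx_n$, so the corresponding $\lambda x . t$ witnesses comprehension. This interprets higher-order arithmetic.

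A first-order sentence is translated to its relativisation to standard numbers. To see that it is equivalent to this relativisation, apply the extended scheme to
\[
\fst i^{\NN_1} \, \est n \, \fst r \, (i = e_r \to n = r).
\]
We get a standard $\gamma$ with $r \in \gamma(e_r)$ for all standard $r$, and in particular for $r = m_0\gamma$. By Lemma \ref{lem-mu} there is a standard $\mu$. Every first-order formula has a characteristic function definable from $\mu$, so a true existential first-order statement with standard parameters has a standard witness. The equivalence follows by induction on formulas. \QED

It is also asked in \cite{BBS17} whether $\SAT$ is provable in the intuitionistic system $\sH$ of that paper, and whether $\sH + \SAT$ is conservative over $\EHA$. Their observation that finite choice decides equality can be adapted to answer both. We use that $\sH$ contains ${\sf I}$ and is conservative over $\EHA$.

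\begin{proposition}
$\sH + \SAT$ is not conservative over $\EHA$. Hence $\sH \nvdash \SAT$.
\end{proposition}
\Proof By ${\sf I}$ there is a finite sequence $s$ containing every standard $i \colon \NN_1$. By $\SAT$ there is an $f \colon \NN_1 \to \NN$ with $s_{f(i)} = i$ for all standard $i$. For such $i$ we have $i = {\bf 0} \leftrightarrow f(i) = f({\bf 0})$, and therefore $i = {\bf 0} \vee i \neq {\bf 0}$. Taking for $i$ a suitable closed term, we obtain ${\rm Con}({\sf PA}) \vee \neg {\rm Con}({\sf PA})$.

Heyting arithmetic does not prove this sentence, by the disjunction property, soundness and G\"odel's second theorem. Neither does $\EHA$, which is conservative over it \cite{Troelstra}. \QED

\section{Conclusion}

Theorem \ref{thm-main} identifies, up to definability in $\sT$, the functionals needed for the shift at all finite types together. For a fixed $k \geq 1$ we have found the optimal type level, but not the exact degree: witnesses for the instances with $I, X, R$ of level at most $k$ define $\sQ_{k-1}$, can be defined from $\sQ_{k+1}$, and cannot be defined from $\sQ_k$. We also leave open whether $\SAT$ implies $\ACst$ over $\sP$.

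\end{document}
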